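\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\mathrm I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\hxs}{\mathfrak s}
\newcommand{\hxt}{\mathfrak t}
\newcommand{\sVec}{\mathrm{sVec}}
\renewcommand{\Vec}{\mathrm{Vec}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
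\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{Pre-modular fusion categories of global dimension $2p$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>5$ be a prime. We give a short proof of Yu's theorem that the only non-pointed pre-modular fusion category of global dimension $2p$, up to tensor equivalence, is $\Rep(D_{2p})$. The modular case follows from one identity for the Gauss sum, and the super-modular case from a count of Galois orbits.
\end{abstract}

\section{Introduction}
All categories in this paper are defined over $\C$. We write $\Z_n=\Z/n\Z$ and $\zeta_n=e^{2\pi i/n}$. The group of $n$-th roots of unity is $\mu_n$, and $D_{2p}$ is the dihedral group of order $2p$.

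A fusion category of prime Frobenius--Perron dimension is pointed \cite[Corollary 8.30]{ENO}. The global dimension is harder to work with, because it can be an integer while the dimensions of simple objects are irrational and small. For example, the product of the Fibonacci category with its non-unitary Galois conjugate has global dimension $5$. Ostrik \cite{Ostrik} classified the spherical fusion categories of integer global dimension at most $5$, and Yu \cite{Yu2022} the pre-modular ones of integer global dimension at most $10$. Schopieray \cite{Schopieray2021} showed that pre-modular fusion categories of prime global dimension $p\ne5$ are pointed. Meng, Schopieray and Yu \cite{MSY} have recently extended this to all fusion categories.

Our subject is the following theorem of Yu \cite[Theorem 1.1]{Yu2026}, in which $\cC'$ is the M\"uger center of $\cC$.

\begin{theorem}\label{main}
Let $p>5$ be a prime. Every pre-modular fusion category $\cC$ with $\dim(\cC)=2p$ and $\cC'\subseteq\sVec$ is pointed.
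\end{theorem}

Let $h$ be the degree of the field generated by the dimensions of the simple objects. The problem is to show that $h=1$. For modular $\cC$, the proof in \cite{Yu2026} decomposes a representation of $\SL_2(\Z_8)\times\SL_2(\Z_p)$. It uses anticommuting operators from the first factor and the principal series of the second to obtain $h\le2$. It then excludes $h=2$ by a Diophantine case analysis, which depends on the classification in prime dimension.

We replace these steps by one computation. Summing the rows of the $S$-matrix over the Galois orbit of the unit object, with suitable weights, gives numbers $w_Y$ such that
\[
\sum_Y|w_Y|^2=2ph,\qquad \sum_Y\eta_Yw_Y^2=2h^2g,
\]
where the $\eta_Y$ are roots of unity and $g$ is the quadratic Gauss sum modulo $p$. Taking absolute values gives $h\le\sqrt p$, which forces the $w_Y$ to be integers. Taking a trace then gives $h\le p/(p-1)$, so $h=1$. The closest precedents for this computation are the Galois action on Gauss sums in \cite{NSW}, the average of the Gauss sums of a Drinfeld center in \cite[Section 5]{MSY}, and the bounds for character sums over the Galois orbit of the unit in \cite{SchopierayBlock}.

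For super-modular $\cC$ we keep Yu's strategy, which compares the sizes of Galois orbits with the orders of twists by way of the Drinfeld center. Two of its steps become much shorter. A congruence modulo $p$ replaces the trace estimate by Gaussian periods, and a single fixed vector replaces the congruence representation of the theta subgroup of $\SL_2(\Z)$. The prime $7$ needs no separate treatment. Ideas taken from \cite{MSY,Yu2026} are credited where they occur, but no result of those papers is assumed, and neither is the classification in prime dimension.

Section \ref{preliminaries} collects the standard facts that we use. The super-modular case is Theorem \ref{supermodularpointed} in Section \ref{sectionsuper}, and the modular case is Theorem \ref{modularpointed} in Section \ref{sectionmodular}. Corollary \ref{classification} removes the assumption on $\cC'$.

\section{Preliminaries}\label{preliminaries}
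\subsection{Spherical fusion categories}
Let $\cC$ be a spherical fusion category with Grothendieck ring $\Gr(\cC)$, set of isomorphism classes of simple objects $\cO(\cC)$, and fusion coefficients $N_{X,Y}^Z$. The dimensions $d_X=d_{X^*}$ of the simple objects are nonzero real cyclotomic integers \cite{ENO}, and $\dim(\cC)=\sum_Xd_X^2$. We put
\[
\K=\Q(d_X:X\in\cO(\cC)),\qquad h=[\K:\Q],
\]
so that $\K$ is a real abelian field. If $|\cO(\cC)|=\dim(\cC)$, then $\cC$ is pointed \cite[Remark 4.2.3]{Ostrik}.

\subsection{Modular and super-modular fusion categories}
Now let $\cC$ be pre-modular, that is, spherical and braided. It is modular if $\cC'=\Vec$ and super-modular if $\cC'=\sVec$; we allow either spherical structure on $\sVec$. The twists $\theta_X$ are roots of unity, and $\tau=\sum_X\theta_Xd_X^2$ is the Gauss sum of $\cC$. Let $S_{X,Y}$ be the trace of the double braiding on $X\otimes Y$. Then $S_{X,Y}=S_{Y,X}=\overline{S_{X^*,Y}}$, and
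\begin{align}
S_{X,Y}S_{X',Y}&=d_Y\sum_ZN_{X,X'}^ZS_{Z,Y},\label{product}\\
\theta_X\theta_{X'}S_{X,X'}&=\sum_ZN_{X,X'}^Z\theta_Zd_Z,\label{balancing}\\
\sum_Y\theta_Yd_YS_{Z,Y}&=\tau\theta_Z^{-1}d_Z,\label{gauss}
\end{align}
where the sums run over $\cO(\cC)$; see \cite[Sections 8.13 and 8.15]{EGNO}. By \eqref{product}, the map $\chi_X(Y)=S_{X,Y}/d_X$ is a character of $\Gr(\cC)$, so its values are algebraic integers. The character $\chi_\one$ is the dimension.

We assume that either $\cC$ is modular, or
\begin{equation}\label{free}
\cO(\cC')=\{\one,f\}\quad\text{and}\quad f\otimes X\not\cong X\ \text{ for all }X\in\cO(\cC).
\end{equation}
Super-modular fusion categories satisfy \eqref{free} by \cite[Lemma 3.28]{DGNO}. Under \eqref{free} we have $\chi_X(f)=d_f=\pm1$, $\chi_{f\otimes X}=\chi_X$ and $\theta_{f\otimes X}=\pm\theta_X$. In the modular case let $\I=\cO(\cC)$. Otherwise let $\I$ contain exactly one object from each pair $\{X,f\otimes X\}$, with $\one\in\I$. Put $D=\dim(\cC)/\dim(\cC')$.

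The sum $\sum_{Y\in\cO(\cC)}d_YS_{Z,Y}$ equals $d_Z\dim(\cC)$ if $Z\in\cC'$, and is zero otherwise \cite[Lemma 2.13]{Mu1}. Summing \eqref{product} over $Y$ therefore gives
\begin{equation}\label{orthogonality}
\sum_{Y\in\I}\chi_X(Y)\chi_{X'}(Y^*)=\delta_{X,X'}\frac{D}{d_X^2}\qquad(X,X'\in\I).
\end{equation}
Thus the $\chi_X$ with $X\in\I$ are distinct. By counting, they are all the characters of $\Gr(\cC)$ in the modular case, and all those of $\Gr(\cC)/(f-d_f)$ in the other case. Hence each $\sigma\in\Gal(\overline\Q/\Q)$ defines a permutation $\hat\sigma$ of $\I$ by $\sigma\circ\chi_X=\chi_{\hat\sigma(X)}$. The Galois orbit $\cO_\one$ of the unit object has $h$ elements. Its characters are the real-valued maps $Y\mapsto\sigma(d_Y)$ with $\sigma\in\Gal(\K/\Q)$.

The next lemma is essentially contained in \cite[Lemma 3.1 and Proposition 3.4]{Yu2026}.

\begin{lemma}\label{lemmaunit}
Suppose that $D$ is a square-free integer, and let $m$ be the number of $Y\in\I$ with $d_Y=\pm1$.
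\begin{enumerate}
\item[(1)] If $X\in\I$ and $d_X\in\Q$, then every object in the Galois orbit of $X$ has dimension $\pm1$.
\item[(2)] We have $h\le m$ and $hm\le D$.
\item[(3)] If $h=1$, then $\cC$ is pointed.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $X'=X$ in \eqref{orthogonality}. This shows that $D/d_X^2$ is an algebraic integer, so a rational $d_X$ equals $\pm1$. Applying $\sigma$ to the same equation gives $d_{\hat\sigma(X)}^2=\sigma(d_X^2)$. This proves (1). If $h=1$, then $|\cO(\cC)|=\dim(\cC)$ by (1), which proves (3).

By (1), the objects of $\cO_\one$ have dimension $\pm1$. So $h\le m$, and \eqref{orthogonality} reads
\begin{equation}\label{unitorthogonality}
\sum_{Y\in\I}\chi_X(Y)\chi_{X'}(Y)=\delta_{X,X'}D\qquad(X,X'\in\cO_\one).
\end{equation}
Summing over $X$ and $X'$ gives $\sum_{Y\in\I}\Tr_{\K/\Q}(d_Y)^2=hD$. Each $Y$ with $d_Y=\pm1$ contributes $h^2$, so $hm\le D$.
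\end{proof}

For modular fusion categories we use the following standard results. Part (1) is Vafa's theorem \cite[Theorem 3.1.19]{BK} with the bound of \cite[Corollary 8.18.2]{EGNO}, together with \cite[Proposition 5.7]{NS}. Parts (2) and (3) are from \cite[Theorem II]{DLN}.

\begin{theorem}\label{standard}
Let $\cM$ be a modular fusion category with Gauss sum $\tau$. Let $T=\diag(\theta_X)$, and let $\gamma$ be a cube root of $\tau/\sqrt{\dim(\cM)}$.
\begin{enumerate}
\item[(1)] The number $\gamma$ is a root of unity, $\ord(T)$ divides $\dim(\cM)^{5/2}$ in the ring of algebraic integers, and every $S_{X,Y}$ lies in $\Q(\zeta_{\ord(T)})$.
\item[(2)] For all $\sigma\in\Gal(\overline\Q/\Q)$ and $X\in\cO(\cM)$, we have $\theta_{\hat\sigma(X)}/\gamma=\sigma^2(\theta_X/\gamma)$.
\item[(3)] Let $s=(S_{X,Y^*})/\sqrt{\dim(\cM)}$ and $t=T/\gamma$, and suppose that $t^N=1$. Then
\[
\hxs=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto s,\qquad
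\hxt=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto t
\]
defines a unitary representation $\rho$ of $\SL_2(\Z_N)$. If $\sigma(\zeta_N)=\zeta_N^a$, then the $(X,Y)$ entry of $\rho(\diag(a,a^{-1}))$ is $\pm\delta_{\hat\sigma(X),Y}$.
\end{enumerate}
\end{theorem}

From now on $p>5$ is a prime. In particular $\sqrt p<(p-1)/2$.

\section{Super-modular fusion categories of global dimension $2p$}\label{sectionsuper}
In this section $\cC$ is a pre-modular fusion category of global dimension $2p$ satisfying \eqref{free}, so $D=p$. Its Drinfeld center $\cM$ is modular, with dimension $4p^2$ and Gauss sum $2p$ \cite[Theorem 1.2]{Mu2}. Theorem \ref{standard} therefore applies to $\cM$ with $\gamma=1$ and $N=32p^5$. Since $\cC\subseteq\cM$, we have $\K\subseteq\Q(\zeta_N)$.

Choose an integer $a\equiv1\pmod{32}$ that is a primitive root modulo $p^5$. Throughout this section, $\sigma$ is an automorphism with $\sigma(\zeta_N)=\zeta_N^a$.

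We first show that the Galois orbits are short if $h>1$. The argument at the prime $2$ is that of \cite[Proposition 3.4]{Yu2026} and \cite[Section 3]{MSY}. The latter also obtains the bound below on the number of irrational dimensions, using Gaussian periods.

\begin{lemma}\label{lemmaorbits}
Suppose that $h>1$. Then $\sigma$ generates $\Gal(\K/\Q)$, and every Galois orbit in $\I$ has fewer than $(p-1)/2$ elements.
\end{lemma}
\begin{proof}
For $1\ne\kappa\in\Gal(\K/\Q)$, Equation \eqref{unitorthogonality} gives
\begin{equation}\label{difference}
\sum_{Y\in\I}d_Y\bigl(d_Y-\kappa(d_Y)\bigr)=p.
\end{equation}
An automorphism of $\Q(\zeta_N)$ fixing $\zeta_{p^5}$ acts trivially on $\Z[\zeta_N]/(1-\zeta_{32})$. As $1-\zeta_{32}$ does not divide $p$, such an automorphism fixes $\K$ by \eqref{difference}. Hence $\K\subseteq\Q(\zeta_{p^5})$, and $\sigma$ generates $\Gal(\K/\Q)$.

For $Y\in\I$ consider the integer
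\[
n_Y=\Tr_{\K/\Q}\bigl(d_Y(d_Y-\sigma(d_Y))\bigr)=\tfrac12\Tr_{\K/\Q}\bigl((d_Y-\sigma(d_Y))^2\bigr).
\]
It is nonnegative, and it is positive if $d_Y\notin\Q$. It is divisible by $p$, because the Galois group acts trivially on $\Z[\zeta_{p^5}]/(1-\zeta_{p^5})\cong\Z_p$. By \eqref{difference}, $\sum_{Y\in\I}n_Y=hp$. So at most $h$ objects of $\I$ have irrational dimension.

By Lemma \ref{lemmaunit}(2), $h\le\sqrt p<(p-1)/2$. This settles $\cO_\one$ and the orbits on which all dimensions are irrational. By Lemma \ref{lemmaunit}(1), any other orbit consists of objects of dimension $\pm1$ outside $\cO_\one$. Its size is at most $m-h\le p/2-2$.
\end{proof}

The categories $\cC$ and $\cC^{\mathrm{rev}}$ are each other's centralizers in $\cM$, and their intersection is $\cC'$. Together they generate the centralizer $\cB$ of $f$ in $\cM$; see \cite[Corollary 4.4]{DNO}. We write $\overline Y$ for $Y$ regarded as an object of $\cC^{\mathrm{rev}}$. To keep $\cM$ apart from $\cC$, we denote its characters by $\psi_A$ and its Galois permutation by $\tilde\sigma$.

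For $A\in\cO(\cM)$ we have $\psi_A(f)=d_f$ if $A\in\cB$, and $\psi_A(f)=-d_f$ otherwise. In particular $\tilde\sigma$ preserves $\cO(\cB)$. Each $A\in\cO(\cB)$ is a summand of $X\otimes\overline Y$ for some $X,Y\in\cO(\cC)$. Since $\cC$ and $\cC^{\mathrm{rev}}$ centralize each other, we then have
\begin{equation}\label{center}
\theta_A=\theta_X/\theta_Y,\qquad\psi_A(Z)=\chi_X(Z),\qquad\psi_A(\overline Z)=\chi_Y(Z^*)\qquad(Z\in\cO(\cC)).
\end{equation}

\begin{lemma}\label{lemmatwists}
If $h>1$, then $\theta_A^{32}=1$ for all $A\in\cO(\cB)$.
\end{lemma}
\begin{proof}
Put $\beta_X=\theta_X^{32}\in\mu_{p^5}$, so that $\beta_{f\otimes X}=\beta_X$. By \eqref{center}, it suffices to show that $\beta_X=1$ for $X\in\I$.

Let $X,Y\in\I$, and let $A$ be a simple summand of $X\otimes\overline Y$. Then $\tilde\sigma(A)$ is a summand of some $X'\otimes\overline{Y'}$, and \eqref{center} gives $\chi_{X'}=\sigma\circ\chi_X$ and $\chi_{Y'}=\sigma\circ\chi_Y$. So $X'=\hat\sigma(X)$ and $Y'=\hat\sigma(Y)$, each up to tensoring with $f$. As in \cite[Theorem 3.8]{Yu2026}, Theorem \ref{standard}(2) applied to $A$ now gives
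\begin{equation}\label{symmetry}
\beta_{\hat\sigma(X)}/\beta_{\hat\sigma(Y)}=(\beta_X/\beta_Y)^{a^2}.
\end{equation}

Hence $q_X=\beta_{\hat\sigma(X)}/\beta_X$ satisfies $q_{\hat\sigma(X)}=q_X^{a^2}$. By Lemma \ref{lemmaorbits}, $\hat\sigma^k(X)=X$ for some $k$ with $0<2k<p-1$. Then $q_X^{a^{2k}-1}=1$ and $p\nmid a^{2k}-1$, so $q_X=1$. Thus $\beta_{\hat\sigma(X)}=\beta_X$ for all $X\in\I$. Equation \eqref{symmetry} with $Y=\one$ becomes $\beta_X=\beta_X^{a^2}$, and $p\nmid a^2-1$ gives $\beta_X=1$.
\end{proof}

The last step applies the idea of \cite[Lemma 3.9]{Yu2026} to one vector.

\begin{theorem}\label{supermodularpointed}
Every pre-modular fusion category of global dimension $2p$ satisfying \eqref{free} is pointed. In particular, this holds for super-modular fusion categories of global dimension $2p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemmaunit}(3), it suffices to rule out $h>1$. Suppose that $h>1$. Let $\rho$ be the representation attached to $\cM$, with standard basis $\{e_A\}$, and put $v=e_\one+d_fe_f$. The $A$-coordinate of $s^{-1}v$ is
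\[
\frac{d_A}{2p}\bigl(1+d_f\psi_A(f)\bigr),
\]
which vanishes unless $A\in\cB$. By Lemma \ref{lemmatwists}, $t^{32}$ fixes both $v$ and $s^{-1}v$. So $v$ is fixed by the two elementary matrices $\hxt^{32}$ and $\hxs\hxt^{32}\hxs^{-1}$. They generate the second factor of
\[
\SL_2(\Z_N)=\SL_2(\Z_{32})\times\SL_2(\Z_{p^5}),
\]
which contains $\diag(a,a^{-1})$. Theorem \ref{standard}(3) now shows that $\tilde\sigma(\one)\in\{\one,f\}$. Both $\psi_\one$ and $\psi_f$ restrict to the dimension on $\cC$, so $\sigma$ fixes $\K$. This contradicts Lemma \ref{lemmaorbits}.
\end{proof}

\section{Modular fusion categories of global dimension $2p$}\label{sectionmodular}
In this section $\cC$ is modular of global dimension $2p$, and $\sigma$ again ranges over $\Gal(\overline\Q/\Q)$. Put
\[
L=\Q(\zeta_{p^2}),\qquad g=\sum_{k=1}^{p-1}\Bigl(\frac kp\Bigr)\zeta_p^k\in L,
\]
so that $g^2=\pm p$. By Theorem \ref{standard}(1), all twists lie in $\mu_{4p^2}$, and $\tau\in L(i)$.

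\begin{lemma}\label{lemmacharge}
There is $\zeta\in\mu_{p^2}$ such that $\tau=(\pm1\pm i)\zeta^3g$ for some choice of the two signs, and
\begin{equation}\label{twist}
\theta_{\hat\sigma(X)}=\sigma^2(\theta_X)\,\frac{\zeta}{\sigma^2(\zeta)}\qquad\text{for all $\sigma$ and all }X\in\cO(\cC).
\end{equation}
\end{lemma}
\begin{proof}
The root of unity $\gamma^6=\tau^2/(2p)$ lies in $L(i)$, hence in $\mu_{4p^2}$. So $\gamma=\omega\zeta$ with $\omega\in\mu_{24}$ and $\zeta\in\mu_{p^2}$. Every unit of $\Z_{24}$ has square $1$, so $\sigma^2(\omega)=\omega$, and \eqref{twist} follows from Theorem \ref{standard}(2).

The number $\tau/(\zeta^3g)=\omega^3\sqrt{2p}/g$ lies in $L(i)$ and in $\sqrt2\,\mu_8=\{\pm\sqrt2,\ \pm i\sqrt2,\ \pm1\pm i\}$. Since $\sqrt2\notin L(i)$, it equals $\pm1\pm i$.
\end{proof}

For $Y\in\cO(\cC)$ define
\[
w_Y=\sum_{X\in\cO_\one}\theta_X\chi_X(Y).
\]

\begin{proposition}\label{propositionidentity}
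There are $\eta_Y\in\mu_{2p^2}$ such that
\begin{equation}\label{identity}
\sum_{Y\in\cO(\cC)}|w_Y|^2=2ph,\qquad\sum_{Y\in\cO(\cC)}\eta_Yw_Y^2=2h^2g.
\end{equation}
\end{proposition}
\begin{proof}
The first equation follows from \eqref{unitorthogonality}. For the second, let $X,X'\in\cO_\one$. Since $d_{X'}$ is rational, $S_{X,X'}=d_X\chi_X(X')=d_Xd_{X'}$. Equations \eqref{product} and \eqref{gauss}, followed by the complex conjugate of \eqref{balancing}, give
\[
\sum_Y\theta_YS_{X,Y}S_{X',Y}=\tau\sum_ZN_{X,X'}^Z\theta_Z^{-1}d_Z=\tau\,\frac{d_Xd_{X'}}{\theta_X\theta_{X'}}.
\]
Multiplying by $\theta_X\theta_{X'}/(d_Xd_{X'})$ and summing over $X,X'\in\cO_\one$, we get
\begin{equation}\label{weighted}
\sum_Y\theta_Yw_Y^2=h^2\tau=(\pm1\pm i)\,h^2\zeta^3g.
\end{equation}

Equation \eqref{twist} for the unit object shows that $\theta_X\in L$ for all $X\in\cO_\one$. If $\sigma$ fixes $L$, then \eqref{twist} gives $\theta_{\hat\sigma(X)}=\theta_X=\sigma(\theta_X)$ for these $X$, so $\sigma$ permutes the terms of $w_Y$. Hence $w_Y\in L$.

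Each $\theta_Y$ lies in $\mu_{2p^2}\subseteq L$ or in $i\mu_{2p^2}$. Comparing the coefficients of $1$ and $i$ over $L$ in \eqref{weighted} gives
\[
\sum_{Y:\ \theta_Y\in L}\theta_Yw_Y^2=\pm h^2\zeta^3g,\qquad
\sum_{Y:\ \theta_Y\notin L}\frac{\theta_Y}{i}\,w_Y^2=\pm h^2\zeta^3g.
\]
Divide each equation by its factor $\pm\zeta^3$ and add the two.
\end{proof}

\begin{theorem}\label{modularpointed}
Every modular fusion category of global dimension $2p$ is pointed.
\end{theorem}
\begin{proof}
The triangle inequality in \eqref{identity} gives $2h^2\sqrt p\le2ph$, so $h\le\sqrt p<(p-1)/2$. If $\zeta\ne1$, then $\theta_{\hat\sigma(\one)}=\zeta/\sigma^2(\zeta)$ takes at least $(p-1)/2$ values, although $|\cO_\one|=h$. Hence $\zeta=1$. So $\theta_X=1$ on $\cO_\one$, and $w_Y=\Tr_{\K/\Q}(d_Y)$ is an integer.

For $\eta\in\mu_{p^2}$ we have
\[
\Tr_{L/\Q}(\eta\overline g)=\overline g\sum_{b\in\Z_{p^2}^\times}\Bigl(\frac bp\Bigr)\eta^b.
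\]
The sum over $b$ is $\pm pg$ if $\eta$ has order $p$, and it is zero if $\eta$ has order $1$ or $p^2$. Thus $|\Tr_{L/\Q}(\eta\overline g)|\le p^2$ for all $\eta\in\mu_{2p^2}=\pm\mu_{p^2}$. Multiply the second equation in \eqref{identity} by $\overline g$ and take the trace. As $g\overline g=p$ and $[L:\Q]=p(p-1)$, we obtain
\[
2h^2p^2(p-1)\le p^2\sum_Yw_Y^2=2p^3h.
\]
So $h\le p/(p-1)<2$, and $\cC$ is pointed by Lemma \ref{lemmaunit}(3).
\end{proof}

Theorems \ref{supermodularpointed} and \ref{modularpointed} prove Theorem \ref{main}. The other M\"uger centers are handled by de-equivariantization, as in \cite[Lemma 3.2]{Yu2026}.

\begin{corollary}\label{classification}
Let $p>5$ be a prime, and let $\cC$ be a non-pointed pre-modular fusion category of global dimension $2p$. Then $\cC$ is tensor equivalent to $\Rep(D_{2p})$.
\end{corollary}
\begin{proof}
By Deligne's theorem \cite[Section 9.9]{EGNO}, $\cC'$ is tensor equivalent to $\Rep(G)$ for a finite group $G$. Its dimension $|G|$ divides $2p$ \cite[Theorem 3.1]{Yu2022}, and $G\neq1$ by Theorem \ref{modularpointed}. If $|G|=2p$, then $\cC=\cC'$ and $G\cong D_{2p}$. So assume that $|G|\in\{2,p\}$.

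Then $\cC'$ is Tannakian and its simple objects have dimension $1$. For $|G|=p$ this holds because $p$ is odd. For $|G|=2$ it follows from Theorem \ref{supermodularpointed}, since each of the conditions $\cC'=\sVec$ and $d_f=-1$ implies \eqref{free}. Hence $\cC$ is the equivariantization $\cD^G$ of a modular fusion category $\cD$ of dimension $2p/|G|$; see \cite{Bruguieres} and \cite[Section 4]{DGNO}. This category $\cD$ is pointed. Indeed, if $\dim(\cD)=2$, then Lemma \ref{lemmaunit} gives $h^2\le2$ for $\cD$. If $\dim(\cD)=p$, then Theorem \ref{supermodularpointed} applies to $\cD\boxtimes\sVec$.

If the cyclic group $G$ acted trivially on $\cO(\cD)$, then $\cD^G$ would be pointed. So $G=\Z_2$, and it acts on $\cO(\cD)\cong\Z_p$ by inversion. A pointed braided fusion category of odd dimension has trivial associator, so $\cD\cong\Vec_{\Z_p}$ as a tensor category. The groups $H^2(\Z_p,\C^\times)$ and $H^2(\Z_2,\Hom(\Z_p,\C^\times))$ vanish, so inversion lifts to a tensor action of $\Z_2$ in only one way up to equivalence. The equivariantization of this action is $\Rep(\Z_p\rtimes\Z_2)=\Rep(D_{2p})$.
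\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series 21, Amer. Math. Soc., 2001.
\bibitem{Bruguieres} A. Brugui\`eres, Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3, \emph{Math. Ann.} 316 (2000), 215--236.
\bibitem{DNO} A. Davydov, D. Nikshych and V. Ostrik, On the structure of the Witt group of braided fusion categories, \emph{Selecta Math. (N.S.)} 19 (2013), 237--269.
\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, \emph{Algebra Number Theory} 9 (2015), 2121--2166.
\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, On braided fusion categories I, \emph{Selecta Math. (N.S.)} 16 (2010), 1--119.
\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.
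\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, \emph{Ann. of Math. (2)} 162 (2005), 581--642.
\bibitem{MSY} Y. Meng, A. Schopieray and Z. Yu, Fusion categories of prime global dimension, arXiv:2612.46733.
\bibitem{Mu1} M. M\"uger, On the structure of modular categories, \emph{Proc. London Math. Soc. (3)} 87 (2003), 291--308.
\bibitem{Mu2} M. M\"uger, From subfactors to categories and topology II. The quantum double of tensor categories and subfactors, \emph{J. Pure Appl. Algebra} 180 (2003), 159--219.
\bibitem{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, \emph{Comm. Math. Phys.} 300 (2010), 1--46.
\bibitem{NSW} S.-H. Ng, A. Schopieray and Y. Wang, Higher Gauss sums of modular categories, \emph{Selecta Math. (N.S.)} 25 (2019), Paper No. 53.
\bibitem{Ostrik} V. Ostrik, Remarks on global dimensions of fusion categories, in \emph{Tensor categories and Hopf algebras}, Contemp. Math. 728, Amer. Math. Soc., 2019, 169--180.
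\bibitem{Schopieray2021} A. Schopieray, Norm, trace, and formal codegrees of fusion categories, \emph{J. Algebra} 568 (2021), 362--385.
\bibitem{SchopierayBlock} A. Schopieray, The dimension block of a spherical fusion category, arXiv:2609.35287.
\bibitem{Yu2022} Z. Yu, Pre-modular fusion categories of small global dimensions, \emph{Algebr. Represent. Theory} 25 (2022), 521--538.
\bibitem{Yu2026} Z. Yu, Pre-modular fusion categories of global dimension $2p$, arXiv:2610.39318.
\end{thebibliography}
\end{document}
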